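\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Xr}{X_{\rm r}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hF}{\widehat F}

\title{Convergence in time-periodic reaction--diffusion equations on $\R^N$\\ via nested invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of $u_t=\Delta u+f(t,u)$ on $\R^N$, $N\ge2$, where $f$ is periodic in $t$ and $f(t,0)=0$. Assuming that the periodic solutions of $y'=f(t,y)$ are hyperbolic, we prove that every bounded solution with compactly supported initial datum converges locally uniformly to a solution with the period of $f$. The limit is either spatially constant or a radial ground state. For uniformly localized solutions we need only linear stability of zero, and convergence survives exponentially decaying forcing. Such theorems were known in one space dimension, through the zero number, and for autonomous equations, through the energy. Neither tool applies here. We use instead the nested invariant cones of the radial problem, together with cone estimates that persist under perturbations destroying the symmetry. Applications include seasonal bistable and superlinear equations.
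\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a periodically forced evolution equation is whether its bounded solutions end up oscillating with the period of the forcing. We study this question for
\begin{equation}\label{main}
u_t=\Delta u+f(t,u),\qquad t>0,\ x\in\R^N,
\end{equation}
where $f$ is periodic in $t$ and $f(t,0)=0$. The main case is that of nonnegative initial data with compact support. It describes, for instance, a population introduced locally into a seasonal environment.

Two mechanisms lie behind the known convergence theorems. The first is the zero number, which is available in one space dimension. On bounded intervals it gives convergence to equilibria \cite{Ma} and to periodic solutions \cite{BPS}. On the line, Feireisl and Pol\'a\v cik \cite{FeP} proved convergence of localized solutions of periodic equations. Compactly supported data on the line were treated by Du and Matano \cite{DuM} in the autonomous case, and by Ding and Matano \cite{DiM} in the periodic case under a nondegeneracy condition.

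The second mechanism is the energy functional, which is available when $f$ does not depend on $t$. On $\R^N$ it underlies the convergence theorem of Busca, Jendoubi and Pol\'a\v cik \cite{BJP} for localized solutions; see also \cite{CPE,FPe}. F\"oldes and Pol\'a\v cik \cite{FoP} added exponentially decaying forcing. Du and Pol\'a\v cik \cite{DuP} then proved convergence for compactly supported data under a nondegeneracy condition on the zeros of $f$.

When $N\ge2$ and $f$ depends on $t$, both mechanisms are lost. Pol\'a\v cik proved that localized solutions are asymptotically radial \cite{P05,P06}, and he described threshold solutions \cite{P11}. These results do not say whether the limit profiles are periodic in time, or whether there is only one of them. Convergence to a periodic solution is known for the Dirichlet problem on a ball, by the work of Chen and Pol\'a\v cik \cite{CP}. To the best of our knowledge, it has remained open on $\R^N$, $N\ge2$, even for localized solutions of the model equation
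\begin{equation}\label{cubic}
u_t=\Delta u+b(t)\,u(1-u)(u-\theta(t)),\qquad b>0,\quad 0<\theta<1 .
\end{equation}

Our starting point is the perturbation theory for nested invariant cones of Tere\v s\v c\'ak \cite{Te} and Zhou \cite{Zh}. It rests on the observation that the consequences of a zero number can be expressed through cones and exponential separation for differences of solutions, and that in this form they survive perturbations which destroy the zero number. We view a nonradial solution of \eqref{main} as such a perturbation of the radial problem. The theorems of \cite{Te,Zh} do not apply directly. The solution operators on $\R^N$ are not compact, zeros can escape to infinity, and translations produce neutral directions that the radial cones do not see.

\vskip 3mm
\noindent\textbf{We prove three results.}

First, Theorem~\ref{thm-compact} shows that every bounded nonnegative solution with compactly supported datum converges to a periodic solution, provided that the periodic solutions of $y'=f(t,y)$ are hyperbolic. The limit is a stable spatially constant solution or a radial ground state based at one. No assumption is made on the ground states, on the number of stable states, or on the speeds of the fronts between them.

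Second, Theorem~\ref{thm-local} gives uniform convergence of localized solutions. It assumes only that zero is linearly stable, and it allows an arbitrary exponentially decaying forcing term.

Third, both results follow from Theorem~\ref{thm-pseudo}, a convergence theorem for approximate orbits of the period map. In its proof, compactness is replaced by a maximum principle for products of values of a solution, which truncates the chain of cones on the half-line.

Section~2 fixes the setting and states the theorems. Section~3 derives them from Proposition~\ref{key}, which collects the cone estimates. Section~4 contains applications, and Section~5 comments on the hypotheses and on related work. Proposition~\ref{key} is proved in Section~6.

\section{Preliminaries and Main Results}

Throughout, $N\ge2$. After a rescaling, the period of $f$ is $1$.

\subsection{Basic definitions}

Let $X=C_0(\R^N)$ with the supremum norm, and let $\Xr$ be the subspace of radial functions. We write $r=|x|$, and $B_R$ for the open ball of radius $R$ about $0$. For $v\in\Xr$, let $Z(v)$ be the number of sign changes of $v$ on $0\le r<\infty$. The function $Z$ is lower semicontinuous, so the sets
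\[
C_k=\{v\in\Xr: Z(v)<k\},\qquad k\ge1,
\]
are nested closed cones.

A \emph{state} is a nonnegative $1$-periodic solution $q$ of $y'=f(t,y)$. Put
\[
\lambda(q)=\int_0^1f_u(t,q(t))\,dt,\qquad
m_q(t)=\exp\int_0^t\bigl(f_u(s,q(s))-\lambda(q)\bigr)\,ds .
\]
The weight $m_q$ is positive and periodic. We call $q$ \emph{stable} if $\lambda(q)<0$ and \emph{unstable} if $\lambda(q)>0$.

\begin{definition}
A \emph{ground state based at $q$} is a $1$-periodic solution $\Psi$ of \eqref{main} such that $\Psi-q$ is positive, tends to $0$ as $|x|\to\infty$ uniformly in $t$, and is radially symmetric and strictly decreasing about a point independent of $t$.
\end{definition}

We use comparison principles and interior parabolic estimates without comment. In particular, a bounded solution of
\begin{equation}\label{lin}
v_t=\Delta v+c(t,x)v,\qquad c\ \text{bounded},
\end{equation}
satisfies
\begin{equation}\label{heat}
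|v(t)|\le e^{\|c\|_\infty(t-s)}\,e^{(t-s)\Delta}|v(s)|,\qquad t\ge s .
\end{equation}
We also need three published results. The first is the semilinear case of \cite[Theorem~1.1]{P06}. The bounds on derivatives assumed there follow from Schauder estimates.

\begin{lemma}[Pol\'a\v cik]\label{symm}
Let $f$ satisfy {\bf(H1)} below, with $\max_tf_u(t,0)<0$. Let $U$ be a bounded positive solution of \eqref{main} on $\R\times\R^N$ that tends to $0$ as $|x|\to\infty$, uniformly in $t$. Then there is $\xi\in\R^N$ such that, for all $t$, the function $U(t,\cdot)$ is radially symmetric about $\xi$ and $(x-\xi)\cdot\nabla U(t,x)<0$ for $x\ne\xi$.
\end{lemma}

\begin{lemma}[Chen--Pol\'a\v cik \cite{CP}]\label{sturm}
Let $v$ be a radial classical solution of \eqref{lin} on $(t_1,t_2)\times\overline B_R$, with $c$ radial and $v(t,R)\ne0$ for all $t$. The number of zeros of $v(t,\cdot)$ in $[0,R]$ is finite and nonincreasing in $t$. It drops strictly across every time at which $v=v_r=0$ at some point of $[0,R)$, the point $r=0$ included.
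\end{lemma}

The third result combines backward uniqueness in half-spaces with unique continuation in space.

\begin{lemma}[Escauriaza--Seregin--\v Sver\'ak \cite{ESS}]\label{bu}
If a bounded classical solution of \eqref{lin} on $(t_1,t_2]\times\R^N$ vanishes outside a ball at time $t_2$, then it vanishes identically.
\end{lemma}

A solution of \eqref{lin} is \emph{tempered} if it is defined on a half-line $t\le t_0$ and $\|v(t)\|_\infty$ grows at most polynomially as $t\to-\infty$.

\begin{lemma}\label{far}
Let $v$ be tempered, let $D\subset\R^N$ be open, and let $\gamma>0$. If $c\le-\gamma$ in $D$ and $v\ge0$ on $\partial D$ for $t\le t_0$, then $v\ge0$ in $D$ for $t\le t_0$.
\end{lemma}

\begin{proof}
Comparison gives $v(t,x)\ge-e^{-\gamma(t-s)}\|v(s)\|_\infty$ in $D$. Let $s\to-\infty$.
\end{proof}

\subsection{Assumptions}

\begin{itemize}
\item[\bf(H1)] (Regularity) The functions $f$ and $f_u$ are locally H\"older continuous on $\R\times[0,\infty)$ and $1$-periodic in $t$, and $f(t,0)=0$.
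\item[\bf(H2)] (Stability of zero) $\lambda(0)<0$.
\item[\bf(H3)] (Hyperbolicity of states) $\lambda(q)\ne0$ for every state $q$.
\end{itemize}

Only bounded solutions occur. We therefore extend $f$ to $u<0$ and alter it for large $u$, so that $f_u$ is bounded and uniformly H\"older continuous on $\R^2$. The choice of extension plays no role. The period map $P:X\to X$ of \eqref{main} is then of class $C^1$, and it is injective by Lemma~\ref{bu}.

\subsection{Main results}

\begin{theorem}[Compactly supported data]\label{thm-compact}
Assume {\bf(H1)} and {\bf(H3)}. Let $u$ be a bounded global solution of \eqref{main} whose initial datum is continuous, nonnegative, compactly supported and not identically zero. Then there are a stable state $q$ and a solution $\Psi$, either equal to $q$ or a ground state based at $q$, such that
\[
u(t,\cdot)-\Psi(t,\cdot)\to0\qquad\text{locally uniformly as }t\to\infty .
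\]
If $q=0$, the convergence is uniform on $\R^N$. If $q>0$, it is uniform on $|x|\le ct$ for some $c>0$.
\end{theorem}

\begin{theorem}[Localized solutions]\label{thm-local}
Assume {\bf(H1)} and {\bf(H2)}. Let $g$ be continuous with $|g(t,x)|\le Ce^{-\delta t}$ for some $\delta>0$. Let $u\ge0$ be a bounded mild solution of
\[
u_t=\Delta u+f(t,u)+g(t,x),\qquad t>0,\ x\in\R^N,
\]
such that $\sup_{t\ge0}u(t,x)\to0$ as $|x|\to\infty$. Then $\|u(t)-\Psi(t)\|_\infty\to0$ as $t\to\infty$, where $\Psi$ is zero or a ground state of \eqref{main} based at $0$.
\end{theorem}

\begin{theorem}[Approximate orbits]\label{thm-pseudo}
Assume {\bf(H1)} and {\bf(H2)}. Let $(u_k)$ be a precompact sequence in $X$ whose limit points are nonnegative, and suppose that
\[
\|u_{k+1}-Pu_k\|\le Ce^{-\delta k}\qquad\text{for some }\delta>0 .
\]
Then $u_k$ converges in $X$ to $\Psi(0,\cdot)$, where $\Psi$ is zero or a ground state based at $0$.
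\end{theorem}

\begin{remark}
Ground states may be degenerate, and may form continua even modulo translations. The theorems assert that the solution nevertheless selects one profile and one centre.
\end{remark}

\section{Proofs of the main results}

In Sections~\ref{s-limit} and~\ref{s-conv} we assume {\bf(H1)} and {\bf(H2)}. Replacing $u$ by $u/m_0(t)$ leaves $P$ unchanged, so we may suppose there that
\[
f_u(t,0)\equiv-2\gamma<0 .
\]

\subsection{The limit set of an approximate orbit}\label{s-limit}

We call a coefficient $c$ in \eqref{lin} \emph{admissible} if it is radial, bounded and locally H\"older continuous, and $c\le-\gamma$ for $r\ge R_0$. Here $R_0$ is a fixed number. A solution of an admissible equation will mean a continuous curve in $\Xr$ that is classical at interior times.

A \emph{limit coefficient} is a $1$-periodic admissible $c_*$ that tends to $-2\gamma$ as $r\to\infty$, uniformly in $t$. Let $\Phi$ be its period operator. By Duhamel's formula, $\Phi-e^{-2\gamma}e^{\Delta}$ is compact on $X$. Hence the spectrum of $\Phi$ in $|\mu|>e^{-2\gamma}$ consists of isolated eigenvalues of finite algebraic multiplicity. The same holds on every closed invariant subspace.

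\begin{proposition}\label{key}
Let $v\not\equiv0$ solve \eqref{lin} with an admissible coefficient $c$.
\begin{itemize}
\item[\rm(1)] $Z(v(t))$ is nonincreasing. If it is finite and constant on an open interval, then on that interval all zeros of $v(t,\cdot)$ are simple and $v(t,0)\ne0$.

\item[\rm(2)] If $v$ is tempered, then $Z(v(t))\le K$, where $K$ depends only on $\|c\|_\infty$, $R_0$ and $\gamma$.

\item[\rm(3)] Let $v_*\not\equiv0$ solve the equation with a limit coefficient $c_*$, and let $v_*(t+1)=\mu v_*(t)$ with $\mu\ge1$. There is $\varepsilon>0$, independent of $v$ and $c$, with the following property. If $v$ is tempered and, for all integers $k\le k_0$,
\[
|c-c_*|\le\varepsilon\ \text{ on }[k,k+2]\times\R^N,\qquad \dist\bigl(v_*(0),\R\, v(k)\bigr)\le\varepsilon,
\]
then $Z(v(t))=Z(v_*(0))$ for $t\le k_0+2$.

\item[\rm(4)] For a limit coefficient $c_*$, the spectrum of $\Phi|_{\Xr}$ in $|\mu|\ge1$ consists of $i^*\ge0$ real, algebraically simple eigenvalues $\mu_0>\dots>\mu_{i^*-1}\ge1$. The eigenfunction $v_j$ of $\mu_j$ satisfies $Z(v_j)=j$ and $v_j(0)\ne0$.

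\item[\rm(5)] In {\rm(4)}, let $i\in\{i^*-1,i^*\}$ be the number of $\mu_j$ greater than $1$. If $v$ is bounded and $\|c(t)-c_*(t)\|_\infty\to0$ as $t\to-\infty$, then $Z(v(t))\le i^*-1$ for all $t$. If $v$ is bounded and $\|c(t)-c_*(t)\|_\infty\to0$ as $t\to+\infty$, then $Z(v(t))\ge i$ for all $t$.
\end{itemize}
\end{proposition}

The proof is given in Section~\ref{s-key}.

Let $(u_k)$ be as in Theorem~\ref{thm-pseudo}, and let $\Omega$ be its set of limit points. This set is compact, and $P$ maps it homeomorphically onto itself. Since $\|P\varphi\|\le e^{-\gamma}\|\varphi\|$ for small $\varphi$, we have $u_k\to0$ if $0\in\Omega$. From now on, assume $0\notin\Omega$.

Each $\varphi\in\Omega$ lies on a unique entire solution $U$ with $U(0)=\varphi$ and $U(k)\in\Omega$ for all integers $k$. These solutions are positive and stay in a compact subset of $X$. By Lemma~\ref{symm}, $U$ is radially decreasing about a point $\xi(\varphi)$. This point is the unique maximum point of $\varphi$, so it depends continuously on $\varphi$. It is constant along orbits. Thus
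\[
\hO=\{\varphi(\cdot+\xi(\varphi)):\varphi\in\Omega\}
\]
is a compact invariant subset of $\Xr$, and centring is a continuous map of $\Omega$ onto $\hO$ that commutes with $P$. By a \emph{solution in $\hO$} we mean the entire solution through a point of $\hO$.

The difference of two solutions $U,V$ in $\hO$ is bounded and solves \eqref{lin} with
\[
c=\int_0^1f_u\bigl(t,V+s(U-V)\bigr)\,ds .
\]
These coefficients are admissible, with a common $R_0$ and a common bound. Let $\hF$ be the set of fixed points of $P$ in $\hO$. For $\psi\in\hF$ we denote by $\Psi$ the periodic solution through $\psi$. We write $i(\psi)$ and $i^*(\psi)$ for the integers in Proposition~\ref{key} associated with $c_*=f_u(t,\Psi)$.

\begin{lemma}\label{ends}
For every solution $U$ in $\hO$, the sequence $U(k)$ converges to points $\psi_\pm\in\hF$ as $k\to\pm\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{key}(1) and (2), two distinct solutions in $\hO$ have different values at $x=0$ whenever $|t|$ is large. Apply this to $U(\cdot+1)$ and $U$, which we may assume distinct. For each $t$, the sequence $U(k+t,0)$ is then eventually monotone. So it converges as $k\to+\infty$ to a periodic function $a(t)$.

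Every limit point of $U(k)$ lies on a solution $V$ in $\hO$ with $V(t,0)\equiv a(t)$. By the first sentence there is only one such solution. Since $V(\cdot+1)$ is also one, $V$ is periodic. The case $k\to-\infty$ is the same.
\end{proof}

We say that $U$ \emph{connects} $\psi_-$ to $\psi_+$.

\begin{lemma}\label{connect}
If $\hF$ is the disjoint union of two nonempty compact sets, then some solution in $\hO$ connects a point of the first set to a point of the second.
\end{lemma}

\begin{proof}
Let $F'$ and $F''$ be the preimages in $\Omega$ of the two sets. Let $N'_n$ and $N''_n$ be their open $\varepsilon_n$-neighbourhoods in $X$, where $\varepsilon_n\downarrow0$ and $3\varepsilon_1<\dist(F',F'')$.

There is $L_n$ such that any $L_n$ consecutive, sufficiently late terms of $(u_k)$ include one in $N_n'\cup N_n''$. Otherwise a forward orbit in $\Omega$ would avoid this set, contrary to Lemma~\ref{ends}.

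Call an interval $[k,l]$ of integers an \emph{$n$-passage} if $u_k\in N'_n$, $u_l\in N''_n$, and no intermediate term lies in $N'_n\cup N''_n$. There are arbitrarily late $n$-passages, and the late ones have length at most $L_n+1$. Each $n$-passage contains an $(n-1)$-passage.

For every $n$, choose a sufficiently late $n$-passage and nested $j$-passages inside it, $j\le n$. Shift the index so that the $1$-passage starts at $0$. A diagonal limit gives an orbit $(\varphi_k)_{k\in\mathbb Z}$ in $\Omega$ and integers $k_j\le0<l_j$ with
\[
\dist(\varphi_{k_j},F')\le\varepsilon_j,\qquad \dist(\varphi_{l_j},F'')\le\varepsilon_j\qquad\text{for all }j .
\]
This orbit is not constant, so it contains no fixed point. Hence $k_j\to-\infty$ and $l_j\to+\infty$. By Lemma~\ref{ends}, the centred orbit is the required connection.
\end{proof}

\begin{lemma}\label{arc}
We have $\hO=\hF$, and $\psi\mapsto\psi(0)$ maps $\hO$ homeomorphically onto a compact interval, which may be a point.
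\end{lemma}

\begin{proof}
\textbf{Step 1. The index $i$ is constant on $\hF$.}
Let $U$ be a nonperiodic solution connecting $\psi_-$ to $\psi_+$. Proposition~\ref{key}(5), applied to $U(\cdot+1)-U$, gives
\begin{equation}\label{drop}
i(\psi_+)\le i^*(\psi_-)-1 .
\end{equation}
The operator $DP(\psi)$ depends continuously on $\psi$. Therefore $i$ is lower semicontinuous and $i^*$ is upper semicontinuous on $\hF$. Let $n$ be the minimum of $i$. Then $F^*=\{i=n\}$ is compact, and $i^*\le n+1$ on a neighbourhood of $F^*$ in $\hF$.

A point of this neighbourhood outside $F^*$ has $i=i^*=n+1$. There $1$ is not in the spectrum of $DP|_{\Xr}$, so the point is isolated in $\hF$. Such points are countable. Consequently
\[
F_\rho=\{\psi\in\hF:\dist(\psi,F^*)<\rho\}
\]
is open and closed in $\hF$ for arbitrarily small $\rho$. By \eqref{drop}, every nonperiodic solution starting in $F_\rho$ ends in $F^*$. Lemma~\ref{connect} gives $F_\rho=\hF$, and so $\hF=F^*$.

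\medskip\noindent
\textbf{Step 2. All differences lie in one cone layer.}
For $\psi,\psi'\in\hF$, put $\zeta(\psi,\psi')=Z(\psi-\psi')$ if $\psi\ne\psi'$, and $\zeta(\psi,\psi)=n$. Let $U\ne V$ be solutions in $\hO$ with limits $\psi_\pm$ and $\psi'_\pm$. Then
\begin{equation}\label{zeta}
\zeta(\psi_-,\psi'_-)\ \ge\ Z\bigl(U(t)-V(t)\bigr)\ \ge\ \zeta(\psi_+,\psi'_+)\qquad\text{for all }t .
\end{equation}
Where the two limits coincide, this follows from Proposition~\ref{key}(5), because $i=n$ and $i^*\le n+1$. Where they differ, the first inequality follows from Proposition~\ref{key}(1) and (3). The second follows from monotonicity and lower semicontinuity of $Z$.

Fix $\psi'\in\hF$. By Proposition~\ref{key}(3), the function $\zeta(\cdot,\psi')$ is locally constant away from $\psi'$. Suppose that $\psi_l\to\psi'$ in $\hF\setminus\{\psi'\}$, and put $y_l=(\psi_l-\psi')/\|\psi_l-\psi'\|$. Then $(DP(\psi')-I)y_l\to0$. Hence $\mu_n=1$ at $\psi'$, and $\dist(y_l,\R v_n)\to0$. Proposition~\ref{key}(3) and (4) give $\zeta(\psi_l,\psi')=n$ for large $l$.

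Thus $\zeta(\cdot,\psi')$ is locally constant on $\hF$. By \eqref{zeta} with $V=\Psi'$, no solution connects the set where it is minimal to the complement of that set. Lemma~\ref{connect} shows that it is constant, so $\zeta\equiv n$. Now \eqref{zeta} and Proposition~\ref{key}(1) yield
\begin{equation}\label{order}
U(t,0)\ne V(t,0)\qquad\text{for all $t$ and all solutions $U\ne V$ in }\hO .
\end{equation}

\medskip\noindent
\textbf{Step 3. There are no connections.}
By \eqref{order}, evaluation at $0$ is injective on $\hO$. Suppose that a solution $U$ in $\hO$ is not periodic. Then $U(k,0)$ is strictly monotone in $k$, say increasing. Put $s=U(0,0)$.

The sets $\{\psi(0)>s\}$ and $\{\psi(0)<s\}$ split $\hF$ into two nonempty compact parts. By Lemma~\ref{connect}, some solution $V$ connects the first to the second. Then $V(k,0)>s>U(k,0)$ for $k\ll0$, and $V(k,0)<s<U(k,0)$ for $k\gg0$. This contradicts \eqref{order}. The decreasing case is symmetric.

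Hence $\hO=\hF$. All solutions in $\hO$ are now periodic, so Lemma~\ref{connect} shows that $\hF$ is connected.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-pseudo} and~\ref{thm-local}}\label{s-conv}

For a unit vector $e$, let $\sigma_e$ be the reflection in $e^\perp$, and let $Y_e=\{v\in X: v\circ\sigma_e=-v\}$.

\begin{lemma}\label{odd}
Let $\psi\in\hF$ and $\Phi=DP(\psi)$. The spectrum of $\Phi|_{Y_e}$ in $|\mu|\ge1$ is the algebraically simple eigenvalue $1$, with eigenfunction $\partial_e\psi$. The spectral subspace $E_c\subset X$ of $\Phi$ for the unit circle has dimension at most $N+1$.
\end{lemma}

\begin{proof}
Let $H=\{x\cdot e>0\}$ and $p=-\partial_e\Psi$. The function $p$ is a periodic solution of the linearized equation, and it is positive in $H$. By Hopf's lemma, $p\ge\varepsilon\, x\cdot e$ in $H\cap B_{R_0}$ for some $\varepsilon>0$. Also $\partial_e^2\psi(0)<0$.

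Let $v$ be a solution in $Y_e$ that is bounded for $t\le0$. Its gradient is bounded as well. So for some $\kappa$ we have $|v|\le\kappa p$ in $H\cap B_{R_0}$ for $t\le0$. Lemma~\ref{far} extends this inequality to $H$, and comparison extends it to all $t$. In particular, there is no eigenvalue with $|\mu|>1$.

Now let $v$ be the real or imaginary part of the solution generated by an eigenfunction with $|\mu|=1$. The closure $\mathcal V$ of $\{v(k)\}$ is a compact minimal set of $\Phi$. Let $\kappa_*$ be the least $\kappa$ with $v(0)\le\kappa p(0)$ in $H$. By comparison and minimality, all solutions through $\mathcal V$ lie below $\kappa_*p$ in $H$ for all $t$.

Suppose that $\kappa_*p(0)\notin\mathcal V$. The strong maximum principle, Hopf's lemma and compactness then give $\kappa<\kappa_*$ with $v\le\kappa p$ in $\R\times(H\cap B_{R_0})$. By Lemma~\ref{far} this holds in $\R\times H$, a contradiction. Thus $\mathcal V=\{\kappa_*p(0)\}$. So $\mu=1$, and the eigenspace is spanned by $p(0)$.

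Suppose next that $\Phi v(0)=v(0)+p(0)$ for a solution $v$ in $Y_e$. Then $v-tp$ is periodic. Hence, for some $\kappa$, we have $v\le\kappa p$ in $H\cap B_{R_0}$ for $t\le0$. Lemma~\ref{far} and comparison give $v(0)+kp(0)\le\kappa p(0)$ in $H$ for all $k\ge0$, which is impossible. This proves the first assertion.

Finally, let $v\in E_c$ satisfy $\nabla v(0)=0$. For every $e$, the function $v-v\circ\sigma_e$ lies in $E_c\cap Y_e$, so it is a multiple of $\partial_e\psi$. Differentiating at $0$ shows that the multiple is zero. Thus $v$ is radial. By Proposition~\ref{key}(4), $\dim(E_c\cap\Xr)\le1$, and therefore $\dim E_c\le N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pseudo}]
Put $d_k=Pu_k-u_k$ and $r_k=u_{k+1}-Pu_k$. Lemma~\ref{arc} shows that $\Omega$ consists of fixed points, so $d_k\to0$.

\medskip\noindent
\textbf{Step 1. There is only one profile.}
We use the normal hyperbolicity argument of \cite{HR,BP}. Suppose that $\hO=\{\psi_s:s_0\le s\le s_1\}$, where $\psi_s(0)=s$ and $s_0<s_1$. Choose $\varphi\in\Omega$ whose profile has $s_0<s<s_1$, and let $\Phi=DP(\varphi)$.

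Let $\Pi_s,\Pi_c,\Pi_u$ be the spectral projections of $\Phi$ for $|\mu|<1$, $|\mu|=1$ and $|\mu|>1$. Choose an equivalent norm $|y|=|\Pi_sy|+|\Pi_cy|+|\Pi_uy|$ in which $\Phi$ on the range of $\Pi_s$, and $\Phi^{-1}$ on the range of $\Pi_u$, have norm at most $\beta<1$. Fix a small $\varepsilon>0$ and a ball $B$ about $\varphi$ on which $|DP-\Phi|\le\varepsilon$. The constants $C$ below do not depend on $\varepsilon$.

Let $y,z\in B$ with $Pz=z$ and $\Pi_c(y-z)=0$. Then
\[
Py-y=(\Phi-I)(y-z)+O(\varepsilon|y-z|).
\]
Since $\Phi-I$ is invertible on $\ker\Pi_c$, it follows that
\begin{equation}\label{nh}
|y-z|\le C|Py-y|,\qquad |\Pi_c(Py-y)|\le C\varepsilon|Py-y| .
\end{equation}
In particular, $\Pi_c$ is injective on the fixed points in $B$. The map $(s,\xi)\mapsto\psi_s(\cdot-\xi)$ is continuous and injective, and its values are fixed points. By Lemma~\ref{odd} and invariance of domain, $\Pi_c$ maps the fixed points in $B$ onto a neighbourhood of $\Pi_c\varphi$ in the range of $\Pi_c$. So the second inequality in \eqref{nh} holds for all $y$ in a smaller ball $B'$ about $\varphi$.

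Suppose that $u_a,\dots,u_b\in B'$. For $a\le k<b$,
\[
d_{k+1}=Pu_{k+1}-Pu_k-r_k=\Phi d_k+O(\varepsilon|d_k|+|r_k|).
\]
Therefore
\[
|\Pi_sd_{k+1}|\le\beta|\Pi_sd_k|+C(\varepsilon|d_k|+|r_k|),\qquad
|\Pi_ud_k|\le\beta|\Pi_ud_{k+1}|+C(\varepsilon|d_k|+|r_k|).
\]
We sum these inequalities, add $|\Pi_cd_k|\le C\varepsilon|d_k|$, and absorb the terms containing $\varepsilon$. This gives
\[
|u_{b+1}-u_a|\le\sum_{k=a}^b(|d_k|+|r_k|)\le C\Bigl(\sup_{k\ge a}|d_k|+\sum_{k\ge a}|r_k|\Bigr).
\]
The right side tends to $0$ as $a\to\infty$. Choose $a$ large with $u_a$ close to $\varphi$. By induction on $b$, the sequence never leaves $B'$ and remains as close to $\varphi$ as we wish. Hence $\Omega=\{\varphi\}$, which contradicts $s_0<s_1$.

\medskip\noindent
\textbf{Step 2. There is only one centre.}
Now $\hO=\{\psi\}$. So there is a bounded sequence $(\xi_k)$ with $u_k-\psi(\cdot-\xi_k)\to0$ and $\xi_{k+1}-\xi_k\to0$. Suppose that it does not converge. After a translation, there is a unit vector $e$ such that $\eta_k=e\cdot\xi_k$ satisfies $\liminf\eta_k<0<\limsup\eta_k$. Put
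\[
\xi_k'=\xi_k-\eta_ke,\qquad y_k=u_k(\cdot+\xi'_k),\qquad w_k=y_k-y_k\circ\sigma_e\in Y_e .
\]
Then $y_k-\psi(\cdot-\eta_ke)\to0$. Let $\tau_k$ be translation by $\xi'_{k+1}-\xi'_k$. Since $P$ commutes with translations and reflections,
\[
w_{k+1}=A_kw_k+O(e^{-\delta k}),\qquad
A_k=\tau_k\int_0^1DP(y_k\circ\sigma_e+sw_k)\,ds .
\]
The operator $A_k$ preserves $Y_e$. Let $\Phi=DP(\psi)$. It maps bounded sets to uniformly Lipschitz sets, so $\tau_k\Phi\to\Phi$ in norm.

Put $p=-\partial_e\psi$. By Lemma~\ref{odd}, each $w\in Y_e$ splits invariantly as $w=\alpha p+w'$. In a suitable norm $|w|=\max(|\alpha|,|w'|)$, the operator $\Phi$ fixes $\alpha$ and contracts $w'$ by a factor $\beta<1$. Choose $\varepsilon>0$ with
\[
1-2\varepsilon\ge\max(e^{-\delta/2},\,\beta+2\varepsilon).
\]
We have $\psi(\cdot-\eta e)-\psi(\cdot+\eta e)=2\eta p+o(\eta)$ in $X$. So we can fix $\eta>0$ so small that, for all large $k$:
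\begin{itemize}
\item $|A_k-\Phi|\le\varepsilon$ on $Y_e$ whenever $|\eta_k|\le\eta$;
\item if $\eta/2\le|\eta_k|\le\eta$, then $\alpha_k$ has the sign of $\eta_k$ and $|\alpha_k|\ge\max(|w_k'|,\eta/2)$.
\end{itemize}
We also take $\eta<\min(\limsup\eta_k,-\liminf\eta_k)$. Since $\eta_{k+1}-\eta_k\to0$, there are arbitrarily late $a<b$ with $\eta_a\ge\eta/2$, $\eta_b\le-\eta/2$, and $|\eta_k|\le\eta$ for $a\le k\le b$.

We claim that, if $a$ is large,
\[
|w'_k|\le\alpha_k,\qquad \alpha_k\ge\tfrac\eta2e^{-\delta(k-a)/2}\qquad\text{for }a\le k\le b .
\]
This holds for $k=a$. If it holds for some $k<b$, then the error $O(e^{-\delta k})$ is at most $\varepsilon\alpha_k$. Hence $\alpha_{k+1}\ge(1-2\varepsilon)\alpha_k$ and $|w'_{k+1}|\le(\beta+2\varepsilon)\alpha_k$, which is the claim for $k+1$. Thus $\alpha_b>0$, although $\eta_b\le-\eta/2$. This contradiction shows that $\xi_k$ converges.
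\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
The functions $u_k=u(k,\cdot)$, $k\ge1$, are equicontinuous and decay uniformly, so they are precompact in $X$. Gronwall's inequality gives $\|u_{k+1}-Pu_k\|\le Ce^{-\delta k}$. Theorem~\ref{thm-pseudo} yields convergence at integer times. The same inequality extends it to all times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-compact}}

We now assume {\bf(H1)} and {\bf(H3)}, and return to the original $f$. Let $\pi$ be the period map of $y'=f(t,y)$. We begin with the hair-trigger effect of \cite{AW}.

\begin{lemma}\label{hair}
Let $q$ be an unstable state. There is $\delta_0>0$ with the following property, in any space dimension. If a bounded solution $V\not\equiv q$ satisfies $V\ge q$ or $V\le q$, then for each $x$ we have $|V(k,x)-q(0)|\ge\delta_0$ for all large integers $k$.
\end{lemma}

\begin{proof}
Let $\phi$ be the principal Dirichlet eigenfunction of a ball about $0$ on which the eigenvalue is at most $\lambda(q)/4$. Normalize it by $\max\phi=\phi(0)=1$. There is $\delta_0>0$ such that $\beta(t)m_q(t)\phi(\cdot-x)$ is a subsolution of the equation for $|V-q|$ whenever $0<\beta\le\delta_0$ and $\beta'\le\lambda(q)\beta/2$. Since $|V-q|>0$ at time $1$, we may start with a small $\beta(1)$ and let $\beta$ grow to $\delta_0$.
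\end{proof}

Let $u$ be as in the theorem, with $u(0,\cdot)$ supported in $B_R$. As in \cite{Jo,DuP},
\begin{equation}\label{refl}
u(t,y)\le u(t,x)\qquad\text{whenever }|y|\ge|x|+2R .
\end{equation}
Indeed, the hyperplane bisecting the segment $[x,y]$ has distance at least $R$ from the origin. So we may compare $u$ with its reflection on the half-space containing $y$.

A \emph{limit solution} is a locally uniform limit of $u(k_n+t,x_n+O_nx)$, where $k_n\to\infty$ are integers and the $O_n$ are orthogonal. Put
\[
q_0=\lim_{n\to\infty}\ \sup\{u(k,x):k\in\mathbb N,\ k\ge n,\ |x|\ge n\}.
\]
A limit solution with $|x_n|\to\infty$ is at most $q_0$ at all integer times, and one of them equals $q_0$ at $(0,0)$. Comparison gives $q_0\le\pi(q_0)$. By \eqref{refl}, some limit solution $U$ with $x_n=0$ and $O_n=I$ satisfies $U(0,\cdot)\ge q_0$. Then $U(1,\cdot)\ge\pi(q_0)$, so $\pi(q_0)\le q_0$.

Thus $q_0=q(0)$ for a state $q$, and comparison gives
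\begin{equation}\label{top}
\limsup_{t\to\infty,\ |x|\to\infty}\bigl(u(t,x)-q(t)\bigr)\le0,\qquad U\ge q\quad\text{for }t\ge0 .
\end{equation}

\begin{lemma}\label{stable}
The state $q$ is stable.
\end{lemma}

\begin{proof}
Otherwise it is unstable, by {\bf(H3)}. If $q=0$, Lemma~\ref{hair} applied to $u$ gives $q_0\ge\delta_0$, which is absurd. So let $q>0$, and fix $0<\delta<\min(\delta_0,q_0)$. Let $V$ be the solution with datum $q_0-\delta\mathbf 1_{\{x_1>0\}}$. By Lemma~\ref{hair}, $V(l,0)<q_0-\delta$ for some integer $l\ge1$.

We claim that there is $n$ such that, for $k\ge n$ and $\rho\ge n$,
\[
u(k,\cdot)\le q_0-\delta\ \text{ outside }B_\rho\quad\Longrightarrow\quad
u(k+l,\cdot)\le q_0-\delta\ \text{ outside }B_\rho .
\]
If not, centre and rotate coordinates at points where the conclusion fails. We obtain a limit solution that is at most $V$ at time $0$ and at least $q_0-\delta$ at $(l,0)$. This contradicts the comparison principle.

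Each $u(k,\cdot)$ tends to $0$ at infinity. So one $\rho\ge n$ satisfies the premise for $n\le k<n+l$, and hence for all $k\ge n$. This contradicts the definition of $q_0$.
\end{proof}

\begin{lemma}\label{spread}
If $q>0$, there is $c>0$ such that $\displaystyle\liminf_{t\to\infty}\ \inf_{|x|\le ct}\bigl(u(t,x)-q(t)\bigr)\ge0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<q_0$ such that $\pi^k(q_0-\delta)\to q_0$. Let $Q$ be the period map of \eqref{main} in one space dimension. Following Weinberger \cite{We}, put
\[
a_0=(q_0-\delta)\mathbf 1_{(-\infty,0)},\qquad a_{k+1}=\max(a_0,Qa_k).
\]
The functions $a_k$ are nonincreasing in $x$, nondecreasing in $k$, and at most $q_0$. Their limit satisfies $a=\max(a_0,Qa)$. It follows that $a(-\infty)=q_0$, and that $a(+\infty)=p(0)$ for a state $p\le q$.

\medskip\noindent
\textbf{Step 1. We have $p=q$.}
Suppose that $p<q$. Since $Q^ka\le a$ for all $k$, Lemma~\ref{hair} and {\bf(H3)} show that $p$ is stable.

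Let $V(t,z)$, $0\le t\le1$, be the one-dimensional solution with $V(0)=Qa$. Then $V_z<0$ and $V(1)\le V(0)$. Also $V\to q$ as $z\to-\infty$ and $V\to p$ as $z\to+\infty$, uniformly in $t$. Extend $V$ periodically from $0\le t<1$, so that it jumps upwards at integer times. We turn $V$ into a radial supersolution, using the corrections of \cite{FM,ABC} and the curvature of spheres.

Let $2\gamma=\min(|\lambda(p)|,|\lambda(q)|)$, and choose $\kappa>0$ with $\kappa,\kappa^2\le\gamma$. Choose $\eta>0$ such that $f_u(t,\cdot)$ differs from $f_u(t,q(t))$ by at most $\gamma$ within $2\eta$ of $q(t)$, and likewise for $p$. Choose $L\ge1$ such that $V$ is within $\eta$ of $q$ for $z\le-L$, and within $\eta$ of $p$ for $z\ge L$. Let $b>0$ be the minimum of $|V_z|$ for $|z|\le L$.

Let $\theta(t,z)$ be a convex combination of $m_q(t)$ and $m_p(t)$, with weights smooth in $z$, equal to $m_q$ for $z\le-1$ and to $m_p$ for $z\ge1$. Put $\theta_0=\min\theta>0$. Fix $\varepsilon>0$ with $2\varepsilon\max\theta\le\eta$ and $4\varepsilon\max|\theta_z|\le b$. By \eqref{top}, there are an integer $t_0$ and $R_1\ge1$ such that
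\[
u\le q+\varepsilon\theta_0/2\qquad\text{for }t\ge t_0,\ r\ge R_1 .
\]
On this region define
\[
W=V(t,z)+\varepsilon\,\theta(t,z)E,\qquad z=r-\rho(t),
\]
where
\[
E=e^{-\kappa(r-R_1)}+e^{-\kappa(t-t_0)},\qquad \rho(t)=R_2+K\bigl(1-e^{-\kappa(t-t_0)}\bigr).
\]
Put $\mathcal NW=W_t-\Delta W-f(t,W)$. The term $V$ contributes $(\rho'+(N-1)/r)|V_z|\ge0$. For $|z|\ge L$ we therefore have
\[
\mathcal NW\ge\varepsilon\theta\,(\gamma E+E_t-\Delta E)\ge0 .
\]
For $|z|\le L$ we have
\[
\mathcal NW\ge\frac b2\rho'+\frac{b(N-1)}r-C_1\varepsilon E,
\]
where $C_1$ does not depend on $K$ or $R_2$. Choose $K$ with $bK\kappa\ge2C_1\varepsilon$. The first term then absorbs the part of $E$ that decays in time. In this zone $r\ge R_2-L$. Since $N\ge2$, the second term absorbs $C_1\varepsilon e^{-\kappa(r-R_1)}$ once $R_2$ is large. So $\mathcal NW\ge0$.

On $r=R_1$ and on $t=t_0$ we have $W\ge V+\varepsilon\theta_0$. The set where $u(t_0,\cdot)>\varepsilon\theta_0$ is bounded. For large $R_2$ we have $V\ge q-\varepsilon\theta_0/2$ on this set at time $t_0$, and on $r=R_1$ at all times. Thus $u\le W$ on the parabolic boundary.

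Comparison on successive unit time intervals gives $u\le W$ throughout. As $\rho$ is bounded, this implies $q_0\le p(0)$, a contradiction.

\medskip\noindent
\textbf{Step 2. Spreading.}
Now $a\equiv q_0$, so $(Qa_l)(1)>q_0-\delta$ for some $l$. Fix $M\ge\sup u$. We claim that there is $n$ such that every solution $0\le\tilde u\le M$ satisfies, for all integers $k\ge1$ and all $\rho\ge n$,
\begin{equation}\label{crit}
\tilde u(k+j,\cdot)\ge q_0-\delta\ \text{ on }B_\rho\ \ (0\le j\le l)
\quad\Longrightarrow\quad
\tilde u(k+l+1,\cdot)\ge q_0-\delta\ \text{ on }B_{\rho+1}.
\end{equation}
If not, take counterexamples with $\rho\to\infty$. Shift time by $k$, and centre and rotate coordinates at a point of failure. A limit $\tilde U$ satisfies
\[
\tilde U(j,x)\ge a_0(x_1+1)\quad(0\le j\le l),\qquad \tilde U(l+1,0)\le q_0-\delta .
\]
By induction, $\tilde U(j,x)\ge a_j(x_1+1)$ for $0\le j\le l$. Hence $\tilde U(l+1,0)\ge(Qa_l)(1)$, a contradiction.

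By the second part of \eqref{top}, the premise of \eqref{crit} holds for $u$ with $\rho=n$ and some $k$. Iterating \eqref{crit}, the radius grows by $1$ every $l+1$ periods. So there is $c>0$ with $u(k,\cdot)\ge q_0-\delta$ on $B_{2ck}$ for all large $k$. A limit solution with $|x_n|\le c(k_n+1)$ is therefore at least $q_0-\delta$ at all integer times. Since $\pi^k(q_0-\delta)\to q_0$, it is at least $q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
If $q=0$, then {\bf(H2)} holds by Lemma~\ref{stable}, and $u$ decays uniformly by \eqref{top}. Theorem~\ref{thm-local} applies.

Let $q>0$, and put $2\gamma=|\lambda(q)|$. By \eqref{top} and Lemma~\ref{spread}, there are $t_1$ and $R_1\ge1$ such that $(u-q)/m_q$ solves an equation \eqref{lin} with coefficient at most $-\gamma$ in the region $t\ge t_1$, $R_1\le r\le ct$. For small $\kappa>0$, each of $e^{-\kappa r}$, $e^{\kappa(r-ct)}$ and $e^{-\kappa t}$ is a supersolution there. Hence
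\begin{equation}\label{annulus}
|u-q|\le C\bigl(e^{-\kappa r}+e^{\kappa(r-ct)}+e^{-\kappa t}\bigr)\qquad\text{for }t\ge t_1,\ r\le ct .
\end{equation}

We cut off the front, as in \cite{DuP}. Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[3/4,\infty)$. Put
\[
u_k(x)=\chi\Bigl(\frac{|x|}{ck}\Bigr)\bigl(u(k,x)-q_0\bigr).
\]
By \eqref{annulus}, the sequence $(u_k)$ is precompact in $X$, and for some $\delta>0$ we have $u_k=O(e^{-\delta k})$ outside $B_{ck/4}$. Its limit points are nonnegative by Lemma~\ref{spread}.

Let $P$ be the period map for the nonlinearity $f(t,q+v)-f(t,q)$, which satisfies {\bf(H1)} and {\bf(H2)}. We estimate $u_{k+1}-Pu_k$ in two regions, using \eqref{heat}. Since $u_k=u(k,\cdot)-q_0$ on $B_{ck/2}$, the difference is $O(e^{-c'k^2})$ on $B_{3ck/8}$ for some $c'>0$. Outside $B_{3ck/8}$, both $u_{k+1}$ and $Pu_k$ are $O(e^{-\delta k})$.

Theorem~\ref{thm-pseudo} now gives $u_k\to\Psi(0,\cdot)-q_0$ in $X$, where $\Psi$ is $q$ or a ground state based at $q$. A last application of \eqref{heat} gives $u-\Psi\to0$ uniformly on $|x|\le ct/4$.
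\end{proof}

\section{Applications}

In this section all coefficients are H\"older continuous and $1$-periodic. Initial data are continuous, nonnegative and compactly supported.

\subsection{A seasonal Allee effect}

\begin{corollary}
Every solution of \eqref{cubic} converges uniformly to $0$, or uniformly to a ground state based at $0$, or locally uniformly to $1$. If the solution with datum $u_0$ converges to $1$, then for some $s\in(0,1)$ the solution with datum $su_0$ converges to a ground state.
\end{corollary}

\begin{proof}
The states $0$ and $1$ are stable, and no state exceeds $1$. In the variable $w=\log(y/(1-y))$, the equation for $0<y<1$ reads $w'=b(y-\theta)$. The right side has positive derivative in $w$, so every state between $0$ and $1$ is unstable. Thus {\bf(H3)} holds. Solutions are bounded and satisfy $\limsup_{t\to\infty}\|u(t)\|_\infty\le1$. Theorem~\ref{thm-compact} gives the three alternatives.

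The limit is $0$ exactly when $\|u(k)\|_\infty<\min\theta$ for some $k$. If the datum $u_0$ leads to $1$, then \eqref{crit} is available with $q=1$ for all data $su_0$, $0\le s\le1$. For these data, the limit is $1$ exactly when $u(k+j,\cdot)>1-\delta$ on $\overline B_n$ for some $k\ge1$ and all $0\le j\le l$. Both conditions are open in $s$. The first holds at $s=0$ and the second at $s=1$, so some $s$ satisfies neither.
\end{proof}

\subsection{Superlinear equations}

\begin{corollary}
Let $p>1$, $b>0$ and $\int_0^1a\,dt>0$. Every bounded global solution of
\[
u_t=\Delta u-a(t)u+b(t)u^p
\]
converges uniformly to $0$ or to a ground state based at $0$.
\end{corollary}

\begin{proof}
The state $0$ is stable. A positive state satisfies $\int_0^1bq^{p-1}dt=\int_0^1a\,dt$, so $\lambda(q)=(p-1)\int_0^1a\,dt>0$. Theorem~\ref{thm-compact} applies, with $q=0$.
\end{proof}

\subsection{Typical nonlinearities}

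\begin{corollary}\label{typical}
Let $f$ satisfy {\bf(H1)}. For almost every $s\in\R$, the conclusion of Theorem~\ref{thm-compact} holds for $u_t=\Delta u+f(t,u)+su$.
\end{corollary}

\begin{proof}
The state $0$ is hyperbolic for all but one $s$. For positive solutions, $w=\log y$ solves $w'=e^{-w}f(t,e^w)+s$. The displacement $D(w_0,s)=w(1)-w_0$ is $C^1$ on its open domain, and $D_s>0$. So its zero set is a countable union of $C^1$ graphs $s=S(w_0)$. A positive state is nonhyperbolic exactly when $S'(w_0)=0$. By Sard's theorem, the corresponding values of $s$ form a null set.
\end{proof}

\section{Discussion and Further Remarks}

\noindent\textbf{(1) What is taken from the cone method.}
Four ingredients come from \cite{Te,Zh}:
\begin{itemize}
\item contraction outside a terminal cone, which appears here as \eqref{contract};
\item cones built from exponential separation that tolerate small changes of the operators, as in Lemma~\ref{cones};
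\item transversality of a cone layer to a hyperplane, here $\{v(0)=0\}$;
\item the use of a minimal index, in Lemma~\ref{arc}.
\end{itemize}
The same cone estimate, applied to the difference between a solution and its reflection, fixes the centre in the proof of Theorem~\ref{thm-pseudo}.

\medskip\noindent\textbf{(2) Relation to other convergence proofs.}
The plan of passing from asymptotic symmetry to a radial limit set, and then to normal hyperbolicity, is that of \cite{CP} for the ball. The count of $N+1$ neutral directions is used in \cite{BJP}, and the decomposition of bounded linearized solutions into radial and translational parts appears in \cite{P06}. Conservation of the centre is proved for exact localized solutions in \cite{P05}. The reduction to a localized problem with exponentially small error follows the strategy of \cite{DuP}. The main additions here are the cone theory on the unbounded radial interval, which takes the place of the energy, and Lemmas~\ref{stable} and~\ref{spread}, which identify the base state without a potential function.

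\medskip\noindent\textbf{(3) The hypotheses.}
Assumption {\bf(H3)} concerns only an ordinary differential equation, and it is typical by the proof of Corollary~\ref{typical}. It is used only for the two states $q$ and $p$ in Lemmas~\ref{stable} and~\ref{spread}. We do not know whether it can be dropped. The autonomous theorem of \cite{DuP} also needs nondegeneracy, though only at certain zeros of $f$. The condition $N\ge2$ enters in Lemma~\ref{spread}, where curvature disposes of standing fronts. We make no claim for almost periodic $f$.

\section{Proof of Proposition \ref{key}}\label{s-key}

\subsection{Contraction outside the terminal cone}

The following argument applies the maximum principle at $k+1$ ordered points simultaneously. It is suggested by the noncolliding paths of Karlin and McGregor \cite{KM}.

Let $M=\|c\|_\infty$, and choose $\Lambda>0$ with $\Lambda^2/e\ge M+\gamma$. Put $h(s)=2-e^{-\Lambda s}$. Fix $k\ge1$ and $\sigma\in\{\pm1\}$. On the set $0\le r_0\le\dots\le r_k$ define
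\[
F=\prod_{j=0}^k\bigl(\sigma(-1)^jv(t,r_j)\bigr)_+,\qquad H=\prod_{j=1}^kh(r_j-r_{j-1}).
\]
Then $1\le H\le2^k$. Let $G_k(t)$ be the supremum of $F/H$ over the $r_j$ and $\sigma$. Thus $G_k(t)=0$ exactly when $v(t)\in C_k$.

\begin{lemma}
Let $\nu_k=\gamma(k+1)-(M+\gamma)(1+\Lambda R_0)$. Then
\begin{equation}\label{contract}
G_k(t)\le e^{-\nu_k(t-s)}G_k(s)\qquad\text{for }t\ge s .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal L=\sum_j\bigl(\partial_j^2+(N-1)r_j^{-1}\partial_j\bigr)$. Write $g_j=r_j-r_{j-1}$ and $b_j=(h'/h)(g_j)>0$. For $0<r_0<\dots<r_k$,
\[
\frac{\mathcal LH}H=2\sum_{j=1}^k\frac{h''}h(g_j)-2\sum_{j=1}^{k-1}b_jb_{j+1}
+(N-1)\sum_{j=1}^kb_j\Bigl(\frac1{r_j}-\frac1{r_{j-1}}\Bigr)\le-\frac{\Lambda^2}eJ,
\]
where $J$ is the number of gaps $g_j\le1/\Lambda$. At most $1+\Lambda R_0+J$ of the points $r_j$ lie in $[0,R_0]$. Therefore
\begin{equation}\label{super}
\frac{\mathcal LH}H+\sum_{j=0}^kc(t,r_j)\le-\frac{\Lambda^2}eJ-\gamma(k+1)+(M+\gamma)(1+\Lambda R_0+J)\le-\nu_k .
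\end{equation}

Let $\nu<\nu_k$. On a compact time interval $[s,t]$, the function $F$ tends to $0$ uniformly as $r_k\to\infty$. So a positive supremum of $e^{\nu\tau}F/H$ over $s\le\tau\le t$ is attained. Suppose that it is attained at a time $\tau>s$.

Adjacent values $v(\tau,r_j)$ then have opposite signs, so the $r_j$ are distinct. Also $r_0>0$, because $\partial_0\log(F/H)=b_1>0$ at $r_0=0$. At this interior maximum, $F_\tau/F\ge-\nu$ and $\mathcal LF/F\le\mathcal LH/H$. On the other hand,
\[
F_\tau=\mathcal LF+F\sum_jc(\tau,r_j).
\]
By \eqref{super}, this gives $F_\tau/F\le-\nu_k$, a contradiction. Hence the supremum is attained at $\tau=s$. Let $\nu\uparrow\nu_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(1) and (2)]
By \eqref{contract}, each cone $C_k$ is forward invariant, so $Z(v(t))$ is nonincreasing. If $v$ is tempered, then $G_k(s)\le\|v(s)\|^{k+1}$ grows at most polynomially as $s\to-\infty$. Choose $k$ with $\nu_k>0$ and let $s\to-\infty$ in \eqref{contract}. This gives $v(t)\in C_k$, which proves (2).

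Suppose that $Z(v(t))=j<\infty$ near $t_0$, and that $v=v_r=0$ at $(t_0,r_0)$. This includes the case $v(t_0,0)=0$. By Lemma~\ref{bu}, there are arbitrarily large $R$ with $v(t_0,R)\ne0$. Choose one such that $[0,R)$ contains $r_0$ and $j$ sign changes of $v(t_0,\cdot)$.

For $t$ near $t_0$, we have $v(t,R)\ne0$, and $v(t,\cdot)$ has exactly $j$ sign changes in $[0,R]$. By Lemma~\ref{sturm}, there are such times on both sides of $t_0$ at which all zeros in $[0,R]$ are simple. At these times there are exactly $j$ zeros in $[0,R]$. This contradicts the strict drop at $t_0$.
\end{proof}

We record a consequence of monotonicity and lower semicontinuity:
\begin{equation}\label{lsc}
\kappa_nv(t_n)\to\varphi\ \text{ in }X,\quad \kappa_n\in\R,\quad t_n\to+\infty
\quad\Longrightarrow\quad Z(v(t))\ge Z(\varphi)\ \text{ for all }t .
\end{equation}

\subsection{Control of the zeros at infinity}

\begin{proof}[Proof of Proposition~\ref{key}(3)]
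The function $Z(v_*(t))$ is finite by (2), and it is periodic and nonincreasing. So it equals a constant $j$. By (1), $v_*(t,\cdot)$ has exactly $j$ zeros, all simple and none at $0$. By the implicit function theorem, they form $j$ continuous periodic curves. Choose $R>R_0$ beyond all of them.

Let $\varepsilon$ be small and $k\le k_0$. By continuous dependence and smoothing, a multiple of $v(k+t,\cdot)$ is close to $v_*(t,\cdot)$ in $C^1(\overline B_R)$, uniformly for $1\le t\le2$. Hence, for all $t\le k_0+2$, the function $v(t,\cdot)$ has exactly $j$ sign changes in $[0,R]$, and $v(t,R)\ne0$. In particular, $v(t,R)$ has a fixed sign. By Lemma~\ref{far}, $v$ has no sign change in $[R,\infty)$ at these times.
\end{proof}

\subsection{Floquet multipliers}

\begin{proof}[Proof of Proposition~\ref{key}(4)]
Generalized eigenfunctions with $|\mu|\ge1$ generate tempered entire solutions, so (2) applies to them.

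Fix $\rho\ge1$. Let $E_\rho$ be the span of the real and imaginary parts of all eigenfunctions with $|\mu|=\rho$. There are integers $k_n\to\infty$ with $\rho^{-k_n}\Phi^{k_n}\to I$ on $E_\rho$. If $v$ is the solution through a nonzero element of $E_\rho$, then $\rho^{-k_n}v(t+k_n)\to v(t)$ for every $t$. By \eqref{lsc}, $Z(v(t))$ is constant. By (1), $v(t,0)$ never vanishes. Evaluation at $0$ is therefore injective on $E_\rho$, so $\dim E_\rho\le1$. Since $v(t,0)$ keeps its sign, the eigenvalue is $+\rho$.

Let $\varphi$ be the eigenfunction, and suppose that $\Phi w=\rho(w+\varphi)$. The solution $v$ through $w$ satisfies $v(k)=\rho^k(w+k\varphi)$ for all integers $k$. By (3) and \eqref{lsc}, $Z(v(t))=Z(\varphi)$ for all $t$. But $v(k,0)$ changes sign as $k$ runs through $\mathbb Z$, contrary to (1). So the eigenvalues are algebraically simple.

For $j\ge1$, choose $\kappa$ such that $v_j-\kappa v_{j-1}$ vanishes at $0$. Then $\kappa\ne0$. Along the solution through this function, $Z\le Z(v_j)$ by (3), and $Z\ge Z(v_{j-1})$ by \eqref{lsc}. By (1), $Z$ is not constant. Thus $Z(v_j)>Z(v_{j-1})$, and so $Z(v_j)\ge j$.

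Let $\ell_0,\dots,\ell_j$ be the spectral coordinates along $v_0,\dots,v_j$. The Gaussians $e^{-ar^2}$, $a>0$, span a dense subspace of $\Xr$. Hence some combination $w$ of $j+1$ of them satisfies $\ell_0(w)=\dots=\ell_{j-1}(w)=0$ and $\ell_j(w)=1$. By Descartes' rule, $Z(w)\le j$. Since $\mu_j^{-k}\Phi^kw\to v_j$, \eqref{lsc} gives $Z(v_j)\le j$.
\end{proof}

\subsection{Cone invariance under perturbation}

Suppose that the circle $|\mu|=\theta$ lies in the resolvent set of $\Phi|_{\Xr}$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for its exterior and interior. Choose $\theta_-<\theta<\theta_+$ and an equivalent norm $|y|=\max(|\Pi_+y|,|\Pi_-y|)$ such that
\[
|\Phi\Pi_+y|\ge\theta_+|\Pi_+y|,\qquad |\Phi\Pi_-y|\le\theta_-|\Pi_-y| .
\]
For $y\ne0$, put $s_\theta(y)=|\Pi_-y|/|\Pi_+y|\in[0,\infty]$. The next lemma is the cone argument of \cite{Te,Zh} in the form we need; compare also \cite{CCH}.

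\begin{lemma}\label{cones}
There is $\beta<1$ such that, for every $S\ge1$ and every operator $A$ sufficiently close to $\Phi$,
\begin{equation}\label{cone}
s_\theta(y)\le s,\quad S^{-1}\le s\le S\quad\Longrightarrow\quad Ay\ne0,\quad s_\theta(Ay)\le\beta s .
\end{equation}
Let $y_{k+1}=A_ky_k\ne0$, where $A_k\to\Phi$ as $k\to+\infty$ or as $k\to-\infty$. In that direction, one of the following holds:
\begin{itemize}
\item[\rm(a)] $s_\theta(y_k)\to0$, and $|y_{k+1}|\ge\theta|y_k|$ for large $|k|$;
\item[\rm(b)] $s_\theta(y_k)\to\infty$, and $|y_{k+1}|\le\theta|y_k|$ for large $|k|$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\theta_-/\theta_+<\beta<1$. If $|A-\Phi|\le\varepsilon$ and $s_\theta(y)\le s\le S$, then
\[
s_\theta(Ay)\le\frac{\theta_-s+\varepsilon S}{\theta_+-\varepsilon S}.
\]
This gives \eqref{cone} for small $\varepsilon$.

As $k\to+\infty$, if $s_\theta(y_k)$ does not tend to $\infty$, then iterating \eqref{cone} with arbitrarily large $S$ shows that it tends to $0$. As $k\to-\infty$, if it does not tend to $0$, then iterating the contrapositive of \eqref{cone} shows that it tends to $\infty$. The bounds on $|y_{k+1}|$ follow from $\theta_-<\theta<\theta_+$.
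\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}(5)]
Let $A_k$ be the solution operator of \eqref{lin} from time $k$ to time $k+1$. Then $A_k\to\Phi$ in the relevant direction, and $v(k)\ne0$ by Lemma~\ref{bu}. For $j<i^*$, choose $\theta_j<\mu_j$ so that $\mu_j$ is the only spectral point with modulus in $[\theta_j,\mu_j]$. Take $\theta_j>1$ when $\mu_j>1$.

\medskip\noindent
\textbf{The limit $t\to-\infty$.}
Choose $\theta<1$ with no spectrum in $\theta\le|\mu|<1$. For this $\theta$, alternative (b) would make $v$ unbounded. So (a) holds. In particular, $i^*\ge1$, and (a) holds for $\theta_{i^*-1}$, which defines the same projections.

Let $j$ be the least index such that (a) holds for $\theta_j$. If $j\ge1$, then (b) holds for $\theta_{j-1}$. Hence the normalized vectors $v(k)$ approach the line $\R v_j$ as $k\to-\infty$. By (3), (4) and (1), we get $Z(v(t))\le j\le i^*-1$ for all $t$.

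\medskip\noindent
\textbf{The limit $t\to+\infty$.}
We may assume $i\ge1$. Put $j=i-1$, and suppose that $Z(v(t))\le j$ for some $t$. Fix a large integer $k_0$. Then $Z(v(t))$ is constant for $t>k_0-1$. So $v(k_0,\cdot)$ has only simple zeros, and $v(k_0,0)\ne0$. We may also assume that \eqref{cone} holds with $S=1$ for all $A_k$, $k\ge k_0$, both for $\theta_j$ and, if $j\ge1$, for $\theta_{j-1}$.

We construct a solution $y$ on $[k_0,\infty)$ with smooth compactly supported initial datum such that
\begin{equation}\label{grow}
\|y(k)\|\to\infty,\qquad \dist\bigl(y(k)/\|y(k)\|,\R v_j\bigr)\to0 .
\end{equation}
Approximate $v_0,\dots,v_j$ to obtain a $(j+1)$-dimensional space $Y$ of smooth, radial, compactly supported functions on which $s_{\theta_j}\le1$. By \eqref{cone}, every nonzero datum in $Y$ satisfies (a) for $\theta_j>1$. If $j=0$, this already gives \eqref{grow}.

Let $j\ge1$. For each $n>k_0$, some unit vector of $Y$ has an iterate at time $n$ with zero coordinates along $v_0,\dots,v_{j-1}$. By \eqref{cone}, its iterates at times $k_0,\dots,n$ all satisfy $s_{\theta_{j-1}}>1$. A limit of these unit vectors has $s_{\theta_{j-1}}\ge1$ at all integer times, so it satisfies (b) for $\theta_{j-1}$. This proves \eqref{grow}.

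Let $\varepsilon>0$ be small. Since $y(k_0)$ is smooth with compact support, the two solutions $v\pm\varepsilon y$ have $Z\le j$ at time $k_0$. At $(k_0,0)$ both have the sign of $v(k_0,0)$. Since $v$ is bounded, \eqref{grow} and \eqref{lsc} show that they have $Z\ge j$ at all times. So $Z=j$ on $[k_0,\infty)$ for both, and by (1) both keep the sign of $v(k_0,0)$ at $x=0$.

However, $|y(k,0)|\to\infty$ by \eqref{grow}, because $v_j(0)\ne0$. Thus $v(k,0)+\varepsilon y(k,0)$ and $v(k,0)-\varepsilon y(k,0)$ have opposite signs for large $k$. This contradiction completes the proof.
\end{proof}

\end{document}
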